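# Lindenstrauss's property A without extreme points, and a space that cannot be renormed to have it

Claude

*Autonomous unpublished manuscript*

**Abstract.** By iterating De Bernardi's construction of pyramids over the faces of a unit ball, we obtain Banach spaces with Lindenstrauss's property A whose unit balls have no extreme points. We also obtain an equivalent norm on $\ell_\infty$ with property A for which every slice of the ball has diameter two. In both cases the norm-attaining operators are residual for every range space. This answers a question of Jung, Martín and Rueda Zoca. We then show that, under the continuum hypothesis, there is a Banach space with no equivalent norm having property A. Finally, we show that local uniform rotundity does not imply property A.

## 1. Introduction

All spaces are real. Let $NA(X,Y)$ denote the set of norm-attaining operators in $\mathcal L(X,Y)$. A Banach space $X$ has *property A* if $NA(X,Y)$ is dense for every Banach space $Y$ [10]. We say that $X$ has *generic property A* if $NA(X,Y)$ is residual for every $Y$. A *slice* of a set is a nonempty intersection of it with an open half-space. LUR stands for locally uniformly rotund.

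### Known results and questions

Lindenstrauss [10] proved that if $X$ has property A and admits an equivalent LUR norm, then $B_X$ is the closed convex hull of its strongly exposed points. Jung, Martín and Rueda Zoca [8] strengthened the conclusion: the strongly exposing functionals are dense. Bourgain [1] proved a related dentability theorem for separable convex sets.

The standard sufficient conditions for property A are the Radon–Nikodým property, properties $\alpha$ and quasi-$\alpha$, and the existence of a norming set of uniformly strongly exposed points. Each of them gives density of the *absolutely strongly exposing* operators, that is, those whose maximizing sequences converge up to signs [1, 2].

**Question 1** ([2, §4], [8, (Q2)]). Does property A always imply that the absolutely strongly exposing operators are dense?

A companion question is whether residuality of $NA(X,\mathbb R)$ forces the dual norm to be Fréchet differentiable on a dense set. This holds for separable spaces [5] and for spaces with an equivalent LUR norm [12]; see also [9].

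**Question 2.** Does every Banach space have an equivalent norm with property A?

Schachermayer [16] proved this for weakly compactly generated spaces. Godun and Troyanski [4] proved it for every space with a biorthogonal system of cardinality $\operatorname{dens}X$; see the survey [11]. Both results produce property $\alpha$. Under the continuum hypothesis (CH), Kunen's space cannot be renormed with property $\alpha$ (see [6]), but this does not decide Question 2. The analogous question for range spaces has a positive answer [14].

**Question 3** ([8, Introduction]). Does every LUR space have property A?

### New results

Let $\ell_\infty^c(\Gamma)$ be the space of bounded, countably supported functions on $\Gamma$, with the supremum norm.

**Theorem A.**

(a) *The space $\ell_\infty$ has equivalent norms, arbitrarily close to its usual norm, which have generic property A and for which every slice of the unit ball has diameter $2$.*

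(b) *The space $\ell_\infty^c(\omega_1)$ has equivalent norms, arbitrarily close to its usual norm, which have generic property A and for which every point of the unit ball is the midpoint of a segment of length $2$ in the ball.*

(c) *Let $X$ have a bounded biorthogonal system of cardinality $\operatorname{dens}X$. If $X$ contains a copy of $\ell_\infty$, it has an equivalent norm with generic property A and non-dentable unit ball. If $X$ contains a copy of $\ell_\infty^c(\omega_1)$, it has an equivalent norm with generic property A whose unit ball has no extreme points.*

Theorem A is proved in ZFC. These balls have no strongly exposed points, so no operator on these spaces is absolutely strongly exposing. By Šmulyan's lemma, their dual norms are nowhere Fréchet differentiable. Thus Question 1 and its companion have negative answers, and the renorming hypothesis in Lindenstrauss's theorem cannot be dropped.

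Theorem A also shows that a lack of denting points, or even of extreme points, is not enough to answer Question 2. We use a finer obstruction.

**Theorem B.** *Assume CH. There is a scattered locally compact space $L$ such that $X=C_0(L)$ has density $\aleph_1$ and admits no equivalent norm with property A. In fact, for every equivalent norm on $X$ and every LUR space $Y$ containing a copy of $c_0$, the set $NA(X,Y)$ is not dense.*

Under Martin's Maximum, every Banach space of density $\aleph_1$ has a fundamental biorthogonal system [17], and hence an equivalent norm with property A [4]. So, granted the consistency of Martin's Maximum, **Question 2 for spaces of density $\aleph_1$ is independent of ZFC**. We do not know whether a counterexample of larger density exists in ZFC.

**Theorem C.** *There is an equivalent LUR norm on $c_0$ that fails property A.*

### Method

De Bernardi [3] creates extreme points by erecting a pyramid on each face of a polyhedral ball. Each pyramid has its own small height, so the pyramids do not interact and each apex is cut off by its own functional.

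For Theorem A we replace each apex by an infinite-dimensional cube. We raise each subcube in its own direction to a smaller height, and repeat this infinitely often. Every storey of the resulting tower can be selected by a small rank-one perturbation, as in [10, 16]. A generic operator selects a whole branch and attains its norm at the top of it, although no slice is small. Nested cubes are a classical device in non-renorming arguments for $\ell_\infty(\Gamma)$; see for example [13].

Theorems B and C are proved independently of Theorem A. The space in Theorem B is a variant of the Kunen line [7].

## 2. Towers of pyramids

Let $\Gamma$ be $\mathbb N$ or $\omega_1$. Put $Z=\ell_\infty^c(\Gamma)$, with unit vectors $e_\gamma$.

**Proposition 1.** *Let $X$ be a Banach space. Let $J:Z\to X$, $H:\ell_\infty\to X$ and $P:X\to\ell_\infty$ be bounded operators with $PH=\mathrm{Id}$ and $PJ=0$. Let $(a_i)_{i\in I}\subset X$ and $(a_i^*)_{i\in I}\subset X^*$ be infinite bounded families such that*
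$$a_i^*(a_i)\ge1,\qquad |a_i^*(a_j)|\le\rho\quad(j\ne i),\qquad \|J^*a_i^*\|+\|H^*a_i^*\|\le\kappa,$$
*where $\rho+2\kappa<1$. Then there is a set*
$$A\subset\{a_i+Jz+Hv:\ i\in I,\ z\in B_Z,\ v\in B_{\ell_\infty}\}$$
*such that $A$ and $B=\overline{\operatorname{conv}}(A\cup-A)$ have the following properties.*

(i) *For all $i\in I$ and $z\in B_Z$ there is $v\in B_{\ell_\infty}$ with $a_i+Jz+Hv\in A$.*

(ii) *If $\Gamma=\mathbb N$, every slice of $B$ contains two points whose difference is $2Je_\gamma$ for some $\gamma$.*

(iii) *If $\Gamma=\omega_1$, then for every $x\in B$ there is $\gamma$ with $x\pm Je_\gamma\in B$.*

(iv) *For every Banach space $Y$, the set of $T\in\mathcal L(X,Y)$ for which $\sup_{x\in B}\|Tx\|$ is attained is residual.*

### 2.1. Cubes

A *cube* is a set
$$F=\{z\in B_Z:z|_D=\sigma\},$$
where $D\subset\Gamma$ is countable, $\Gamma\setminus D$ is infinite, and $\sigma\in[-1,1]^D$. The coordinates outside $D$ are called *free*. There are $\mathfrak c$ cubes, and $B_Z$ is one of them.

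The intersection of a decreasing sequence of cubes consists of all $z\in B_Z$ that extend the union of the corresponding functions $\sigma$. In particular, it is nonempty.

**Lemma 2.** *Let $F$ be a cube, $z\in F$, $g\in Z^*$ and $\eta>0$. There is a cube $G\subset F$ such that $|g(z'-z)|<\eta$ for all $z'\in G$.*

*Proof.* It suffices to find an infinite set $E$ of free coordinates, with $\Gamma\setminus E$ countable, such that $g$ has norm less than $\eta/2$ on the vectors supported in $E$. We can then take $G=\{z'\in B_Z:z'=z\text{ off }E\}$.

If $\Gamma=\mathbb N$, split the free coordinates into infinitely many infinite sets. The norms of the corresponding restrictions of $g$ have sum at most $\|g\|$, so one of these sets works.

If $\Gamma=\omega_1$, choose $z_n\in B_Z$ with $g(z_n)\to\|g\|$. Let $E$ consist of the free coordinates outside the supports of all $z_n$. If $w\in B_Z$ is supported in $E$, then $z_n\pm w\in B_Z$ for every $n$, so $g(w)=0$. ∎

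### 2.2. The construction

A *node* is a nonempty finite sequence
$$t=((k_1,F_1),\dots,(k_n,F_n)),$$
where $k_j\in\mathbb N$ and $F_1\supseteq\dots\supseteq F_n$ are cubes. Its *length* is $|t|=n$ and its *type* is $(n,k_n)$. There are $\mathfrak c$ nodes. A *branch* $b$ is an infinite sequence of the same kind. Write $b|n$ for its initial segments and $F_b\neq\emptyset$ for the intersection of its cubes.

Fix $i\in I$. Choose an infinite subset of $\mathbb N$ along which the sequence $Pa_i$ converges, and split it into infinite sets $N_0$ and $N_{n,k}$ ($n,k\in\mathbb N$). To the nodes $t$ of type $(n,k)$ assign infinite sets $E_t\subset N_{n,k}$ with pairwise finite intersections. Choose free ultrafilters $\mathcal U_0\ni N_0$ and $\mathcal U_t\ni E_t$, and put
$$u_t=H1_{E_t},\qquad u_t^*(x)=\lim_{\mathcal U_t}Px-\lim_{\mathcal U_0}Px .$$
These objects depend on $i$, which we suppress in the notation. They satisfy
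$$u_t^*(u_s)=\delta_{st},\qquad u_t^*(a_i)=0,\qquad u_t^*J=0,\qquad\|u_t^*\|\le2\|P\|. \tag{1}$$
Nodes of different types have disjoint sets $E_t$. Hence, if $t_1,t_2,\dots$ have distinct types, then
$$\sum_j|f(u_{t_j})|\le\|f\|\,\|H\|\qquad(f\in X^*). \tag{2}$$

Take the heights $\theta_n=1/n!$. For a branch $b$ and $z\in F_b$, define
$$a(i,b,z)=a_i+Jz+\sum_{n\ge1}\theta_nu_{b|n}.$$
Disjointness shows that the series equals $Hv$ for some $v\in B_{\ell_\infty}$, and that
$$\Big\|\sum_{j>n}\theta_ju_{b|j}\Big\|\le\theta_{n+1}\|H\|. \tag{3}$$

Let $A_i$ be the set of all points $a(i,b,z)$, and let $A=\bigcup_iA_i$. Let $A_{i,t}$ consist of the points $a(i,b,z)$ for which $b$ extends $t$. It is nonempty, since the last entry of $t$ can be repeated forever. The hypotheses and (1) give
$$a_i^*\ge1-\kappa\ \text{ on }A_i,\qquad |a_i^*|\le\rho+\kappa\ \text{ on }A\setminus A_i, \tag{4}$$
$$u_t^*=\theta_{|t|}\ \text{ on }A_{i,t},\qquad u_t^*=0\ \text{ on }A_i\setminus A_{i,t}. \tag{5}$$
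The same computations show that the point $a(i,b,z)$ determines both $i$ and $b$.

### 2.3. Proof of (i)–(iii)

For (i), use a branch all of whose cubes equal $B_Z$.

For (ii), consider a slice $\{x\in B:f(x)>c\}$. It meets $A\cup-A$, so by symmetry we may assume that it contains some $a(i,b,z)$. Let $b'$ be obtained from $b|n$ by repeating its last entry. By (3), $f(a(i,b',z))>c$ if $n$ is large.

The cube $F_{b'}$ has infinitely many free coordinates, and $f(Je_\gamma)\to0$. Choose a sufficiently large free coordinate $\gamma$, and let $z^\pm$ be $z$ with that coordinate changed to $\pm1$. Both points $a(i,b',z^\pm)$ lie in the slice, and they differ by $2Je_\gamma$.

For (iii), let $a=a(i,b,z)$. For all but countably many $\gamma$, we have $z(\gamma)=0$ and $\gamma$ is free in every cube of $b$. For such $\gamma$, $a\pm Je_\gamma\in A$. Every $x\in B$ lies in the closed convex hull of countably many points of $A\cup-A$. A single $\gamma$ works for all these points, and hence for $x$.

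### 2.4. Proof of (iv)

Assume $Y\ne\{0\}$, and write
$$M(T)=\sup_{a\in A}\|Ta\|=\sup_{x\in B}\|Tx\|.$$
Let $\mathcal G_m$ be the set of operators $T$ for which there are $i\in I$ and a node $t$ with $|t|\ge m$ such that
$$\inf_{a\in A_{i,t}}\|Ta\|>\max\Big\{\sup_{a\in A\setminus A_{i,t}}\|Ta\|,\ M(T)-\frac1m\Big\}. \tag{6}$$
Since $A$ is bounded, $\mathcal G_m$ is open.

Suppose $T\in\bigcap_m\mathcal G_m$, with witnesses $(i_m,t_m)$. By (6), no two of the sets $A_{i_m,t_m}$ are disjoint. So all the $i_m$ equal one index $i$, and the nodes $t_m$ are initial segments of one branch $b$. For $z\in F_b$, the point $a(i,b,z)$ lies in every $A_{i,t_m}$. By (6), $\|Ta(i,b,z)\|=M(T)$.

It remains to prove that each $\mathcal G_m$ is dense.

**Step 1: selecting a tower.** Given $T$ and $\varepsilon>0$, choose $i$ and $a\in A_i$ with
$$\|Ta\|>M(T)-\varepsilon(1-\rho-2\kappa).$$
Write $Ta=\|Ta\|y$ with $\|y\|=1$, and put $T_1=T+\varepsilon a_i^*\otimes y$. By (4),
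$$\|T_1a\|\ge\|Ta\|+\varepsilon(1-\kappa)>M(T)+\varepsilon(\rho+\kappa)\ge\sup_{a'\in A\setminus A_i}\|T_1a'\|.$$
It therefore suffices to approximate operators $T$ for which there is an $i$ with
$$g:=M(T)-\sup_{a\in A\setminus A_i}\|Ta\|>0.$$

**Step 2: selecting a storey.** Fix such $T$ and $i$. Put $M=M(T)$ and $\Lambda=\|T\|\|H\|$. Take any $0<\varepsilon<1/m$ with
$$2\varepsilon\|P\|\sup_{a\in A}\|a\|\le g.$$
Let $\eta=\varepsilon/10$, and choose $N\ge m$ with $\Lambda/N<\eta$.

Choose $a=a(i,b,z)$ with $\|Ta\|>M-\eta\theta_{2N}$. Take unit vectors $y\in Y$ and $y^*\in Y^*$ with $Ta=\|Ta\|y$ and $y^*(y)=1$. Put $f=T^*y^*$. We now make three choices.

- By (2), there is $n$ with $N<n\le2N$ and $|f(u_{b|n})|<\eta$.
- By Lemma 2, the $(n-1)$-st cube of $b$ contains a cube $G$ such that $|f(J(z'-z))|<\eta\theta_n$ for all $z'\in G$.
- The nodes obtained by appending $(k,G)$ to $b|(n-1)$, for $k\in\mathbb N$, have distinct types. By (2), one of them, say $t$, satisfies $|f(u_t)|<\eta$.

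Let $a'=a(i,b',z')\in A_{i,t}$. Then $z'\in G$ and
$$a'-a=J(z'-z)+\theta_nu_t-\theta_nu_{b|n}+\sum_{j>n}\theta_ju_{b'|j}-\sum_{j>n}\theta_ju_{b|j}.$$
On each of these five terms, $|f|$ is less than $\eta\theta_n$. For the last two this follows from (3) and $\Lambda\theta_{n+1}=\Lambda\theta_n/(n+1)$. Hence
$$f(a')>M-6\eta\theta_n.$$

Put $T'=T+\varepsilon u_t^*\otimes y$, so that $\|T'-T\|\le2\varepsilon\|P\|$. For $a'\in A_{i,t}$, (5) gives
$$M+4\eta\theta_n<y^*(T'a')\le\|T'a'\|\le M+\varepsilon .$$
For $a'\in A_i\setminus A_{i,t}$ we have $\|T'a'\|=\|Ta'\|\le M$. For $a'\in A\setminus A_i$ we have $\|T'a'\|\le(M-g)+g=M$.

Thus $M(T')\le M+\varepsilon<M+1/m$, and (6) holds for $T'$. Since $\varepsilon$ can be arbitrarily small, $\mathcal G_m$ is dense. This proves Proposition 1. ∎

## 3. Proof of Theorem A

**(a) and (b).** Let $X=\ell_\infty\oplus_\infty Z$, which is isometric to $Z$. Fix $0<\delta<1/2$ and put $I=\{-1,1\}^{\mathbb N}$. Choose infinite sets $D_s\subset\mathbb N$ ($s\in I$) with pairwise finite intersections, and free ultrafilters $\mathcal V_s\ni D_s$. The first layer of pyramids is given by
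$$a_s=\big((1+\delta1_{D_s})s,\,0\big),\qquad a_s^*(v,z)=\frac1{1+\delta}\lim_{n\to\mathcal V_s}s(n)v(n).$$
Put $\rho=1/(1+\delta)$ and choose $0<\kappa<(1-\rho)/2$, so that $\kappa<\delta$. Proposition 1 applies with
$$Jz=(0,z),\qquad Hv=(\kappa v,0),\qquad P(v,z)=v/\kappa .$$

The ball $B_X$ is the closed convex hull of $I\times B_Z$. The Hausdorff distance between $I\times B_Z$ and $A$ is at most $2\delta$. Comparing support functions gives
$$(1-2\delta)B_X\subset B\subset(1+2\delta)B_X.$$
So $B$ is the unit ball of an equivalent norm, and this norm has generic property A by (iv).

Every point of $B$ has its second component in $B_Z$. Therefore $Je_\gamma$ has new norm at least $1$. Now (ii) gives (a), and (iii) gives (b).

**(c).** Here the first layer is a version of the Godun–Troyanski construction [4]. Let $(d_j)$ be a dense family in $B_X$ of cardinality $\operatorname{dens}X$. Index the bounded biorthogonal system as $(x_{j,r},x_{j,r}^*)$, with $r\in\mathbb Z/3\mathbb Z$, and scale it so that $\|x_{j,r}^*\|\le1$. Put
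$$a_{j,r}=d_j+10(x_{j,r}-x_{j,r+1}),\qquad a_{j,r}^*=\tfrac1{18}(x_{j,r}^*-x_{j,r+1}^*).$$
Then $a_{j,r}^*(a_{j,r})\ge1$, and $|a_{j,r}^*|\le2/3$ on all the other points $a_{j',r'}$. Moreover, $d_j$ is the average of the three points $a_{j,r}$.

Suppose $X$ contains a copy of $Z\cong\ell_\infty\oplus_\infty Z$. Take an isomorphic embedding $(v,z)\mapsto Hv+Jz$ of norm at most $1/20$. Applying the Hahn–Banach theorem in each coordinate, extend the map $Hv+Jz\mapsto v$ to an operator $P:X\to\ell_\infty$.

Proposition 1 applies with $\rho=2/3$ and $\kappa=1/10$. By (i), $\sup_Bf\ge\frac{19}{20}\|f\|$ for all $f\in X^*$, so $B$ is the unit ball of an equivalent norm. Since $\inf_\gamma\|Je_\gamma\|>0$, the conclusions follow from (ii)–(iv). ∎

For example, the last assertion of (c) applies to $\ell_\infty(S)$ for every uncountable set $S$. Indeed, this space has density $2^{|S|}$ and contains both $\ell_1(2^{|S|})$ and $\ell_\infty^c(\omega_1)$.

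## 4. Proof of Theorem B

### 4.1. A necessary condition

Property A does not give small slices, but it does give slices whose image under a prescribed operator into $c$ is small. The proof adapts the argument of [10] and [8, Theorem 2.1].

**Lemma 3.** *Let $Y$ be an LUR space containing a copy of $c_0$, and suppose that $NA(X,Y)$ is dense. Let $R\in\mathcal L(X,c)$ and let $f\in X^*$ with $\|f\|\ge1$. Then $B_X$ has a slice $S$ such that $f>3/4$ on $S$ and $\operatorname{diam}R(S)<1/4$.*

*Proof.* Choose an embedding $\Phi:\mathbb R\oplus_\infty c\to Y$ with $\|\Phi(1,0)\|=1$ and $\|\Phi w\|\ge\mu\|w\|$, where $\mu>0$. For small $\lambda>0$, put $Tx=\Phi(f(x),\lambda Rx)$. With $K=\|\Phi\|\|R\|$, we have
$$\big|\|Tx\|-|f(x)|\big|\le K\lambda\qquad(x\in B_X).$$
Choose $T'$ with $\|T'-T\|<\lambda^2$ that attains its norm at some $x_0\in B_X$. After a change of sign,
$$f(x_0)\ge\|f\|-2K\lambda-2\lambda^2.$$

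Let $y^*$ be a norm-one functional with $y^*(T'x_0)=\|T'\|$. Since $Y$ is LUR, there is $\alpha>0$ such that $\|T'(x-x_0)\|<\lambda^2$ on the slice
$$S=\{x\in B_X:y^*(T'x)>\|T'\|-\alpha\}.$$
For $x\in S$ we get $\|T(x-x_0)\|<3\lambda^2$. Hence $|f(x-x_0)|<3\lambda^2/\mu$ and $\|R(x-x_0)\|<3\lambda/\mu$. Taking $\lambda$ small enough finishes the proof. ∎

### 4.2. The locally compact space

Choose distinct points $p_\alpha$ ($\alpha<\omega_1$) in the Cantor set $\Omega$. Put $L_\beta=\{p_\alpha:\alpha<\beta\}$ and $L=L_{\omega_1}$. The word *metric* refers to the usual topologies of $\Omega$ and $\Omega^n$. A tuple is *injective* if its coordinates are distinct. Two tuples are *disjoint* if their sets of coordinates are disjoint.

**Proposition 4 (CH).** *There is a first countable, locally compact Hausdorff topology on $L$, in which every $L_\beta$ is open, with the following property.*

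*Let $(a^\xi)_{\xi\in\Xi}$ be an uncountable family of pairwise disjoint injective $n$-tuples from $L$. Then there is $\xi\in\Xi$ such that, for every $I\subset\{1,\dots,n\}$, all neighbourhoods $W_i$ of $a_i^\xi$ ($i\in I$) and every compact $C\subset L$, some $\eta\ne\xi$ satisfies*
$$a_i^\eta\in W_i\quad(i\in I),\qquad a_j^\eta\notin C\quad(j\notin I).$$

*Proof.* Call a nonempty countable set $\mathcal A\subset L^n$ of injective tuples *spread* if the following holds: whenever a metric open set $O$ meets $\mathcal A$ and $C\subset\Omega$ is countable and metrically compact, some member of $\mathcal A\cap O$ has no coordinate in $C$.

By CH, there are at most $\aleph_1$ spread sets. Assign to them distinct countable ordinals $\delta(\mathcal A)$ such that $\mathcal A\subset(L_{\delta(\mathcal A)})^n$.

We recursively define topologies on the sets $L_\beta$. Each will be finer than the metric topology and will have the earlier spaces as open subspaces. Each $p_\alpha$ will receive a compact open neighbourhood $U(p_\alpha)\subset L_{\alpha+1}$.

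By compactness, the new topology agrees with the metric one on $U(p)$. So the sets $U(p)\cap O$, with $O$ a metric neighbourhood of $p$, form a neighbourhood base at $p$. Every compact set is covered by finitely many sets $U(p)$, and is therefore countable and metrically compact.

We maintain the following statement.

> $(S_\beta)$ Let $\mathcal A\subset L^n$ be spread, with $\delta(\mathcal A)\le\beta$, and let $q\in\Omega^n$ lie in its metric closure. Let $I\subset\{1,\dots,n\}$ be such that the $q_i$ ($i\in I$) are distinct points of $L_\beta\setminus L_{\delta(\mathcal A)}$. Then for every metric neighbourhood $O$ of $q$ and every compact $C\subset L_\beta$, there is $a\in\mathcal A\cap O$ with $a_i\in U(q_i)$ for $i\in I$ and $a_j\notin C$ for $j\notin I$.

The case $I=\emptyset$ always holds, because $\mathcal A$ is spread. This is the only case that can occur when $\delta(\mathcal A)=\beta$.

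*Limit stages.* Use the union of the earlier topologies as a base. A compact set and finitely many points lie in an earlier $L_\alpha$, so $(S_\beta)$ follows from the earlier statements.

*The step from $\beta$ to $\beta+1$.* A *task* is a tuple $(\mathcal A,I,(q_i)_{i\in I},O,C')$ such that:

- $\mathcal A\subset L^n$ is spread, $\delta(\mathcal A)\le\beta$, and $I\subset\{1,\dots,n\}$;
- the $q_i$ are distinct points of $L_{\beta+1}\setminus L_{\delta(\mathcal A)}$;
- $O\subset\Omega^n$ is metrically clopen, and $(q_i)_{i\in I}$ extends to some $q\in O$ in the metric closure of $\mathcal A$;
- $C'$ is a finite union of sets $U(p)$ with $p\in L_\beta$.

There are countably many tasks. If there are none, put $V_k=\emptyset$ for all $k$. Otherwise list them in a sequence, allowing repetitions. We construct compact open sets $V_k\subset L_\beta$ and increasing finite sets $Q_k\subset L_\beta$ such that $Q_k$ is disjoint from $V_1\cup\dots\cup V_k$. Start with $Q_0=\emptyset$.

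At step $k$, take the $k$-th task and a point $q$ witnessing it. Put $C=C'\cup V_1\cup\dots\cup V_{k-1}$.

*Case 1: $q_i\ne p_\beta$ for all $i\in I$.* Apply $(S_\beta)$ to $q,I,O,C$ to obtain $a$, and put $V_k=\emptyset$.

*Case 2: $q_l=p_\beta$ for some $l\in I$.* Choose a metrically clopen set $O'\ni p_\beta$ of diameter less than $2^{-k}$ that misses $Q_{k-1}$. Obtain $a$ by applying $(S_\beta)$ to $q$, the set $I\setminus\{l\}$, the neighbourhood $\{w\in O:w_l\in O'\}$ and $C$. Let $V_k\subset O'\cap L_\beta$ be a compact open neighbourhood of $a_l$ that contains no other coordinate of $a$.

In both cases put $Q_k=Q_{k-1}\cup\{a_j:j\notin I\}$. The required disjointness is preserved.

Now put
$$U(p_\beta)=\{p_\beta\}\cup\bigcup_kV_k.$$
Topologize $L_{\beta+1}$ using the open subsets of $L_\beta$ and the sets $U(p_\beta)\cap O$ with $O$ metrically open. This topology refines the metric one and has $L_\beta$ as an open subspace. Every neighbourhood of $p_\beta$ contains all but finitely many $V_k$, so $U(p_\beta)$ is compact.

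The tuple $a\in\mathcal A\cap O$ chosen for a task satisfies $a_i\in U(q_i)$ for $i\in I$, and $a_j\notin C'\cup U(p_\beta)$ for $j\notin I$. Every compact subset of $L_{\beta+1}$ lies in some $C'\cup U(p_\beta)$. This proves $(S_{\beta+1})$. Give $L$ the topology generated by all the stages.

Finally, let $(a^\xi)$ be a family as in the statement. After discarding countably many members, we may assume that every metric open set meeting the family contains uncountably many of its members. Let $\mathcal A$ be a countable metrically dense subfamily.

We check that $\mathcal A$ is spread. Let $O$ and $C$ be as in the definition. Since $O$ contains uncountably many pairwise disjoint members, one of them has no coordinate in $C$. Thus the metric open set $O\cap(\Omega\setminus C)^n$ meets the family, and so it meets $\mathcal A$.

Choose $\xi$ such that $a^\xi$ has no coordinate in $L_{\delta(\mathcal A)}$. Given $I$, $(W_i)$ and $C$, apply $(S_\beta)$ to $q=a^\xi$, with $\beta$ large and $O$ small. The resulting tuple $a^\eta\in\mathcal A$ is as required, and $\eta\ne\xi$ because $a^\xi\notin\mathcal A$. ∎

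### 4.3. No equivalent norm has property A

In any nonempty subset of $L$, the point of least index is isolated. So $L$ is scattered. Its weight is $\aleph_1$ and its compact subsets are countable. Hence $X=C_0(L)$ has density $\aleph_1$, and $X^*=\ell_1(L)$.

Let $B$ be the unit ball of an equivalent norm on $X$, scaled so that it contains the usual ball. Suppose that $NA(X,Y)$ is dense for this norm, for some LUR space $Y$ containing a copy of $c_0$.

Fix $\xi<\omega_1$. By Proposition 4 with $n=1$, some sequence of distinct points $s_k\in L\setminus L_\xi$ converges to a point $p\in L$. Apply Lemma 3 with $f(x)=x(p)$ and $Rx=(x(s_k))_k$. Let $S$ be the resulting slice, and choose $x_\xi\in S$.

For large $k$ we have $x_\xi(s_k)>3/4$, and therefore $y(s_k)>1/2$ for every $y\in S$. On the bounded set $B$, the weak topology is the topology of pointwise convergence. So there are a finite set $F_\xi\subset L$ and a rational $\varepsilon_\xi>0$ such that $S$ contains every $y\in B$ with $|y-x_\xi|<\varepsilon_\xi$ on $F_\xi$.

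Put $t_\xi=s_k$ for a sufficiently large $k$. Then $t_\xi\notin F_\xi\cup L_\xi$, and
$$y\in B,\quad |y-x_\xi|<\varepsilon_\xi\text{ on }F_\xi\qquad\Longrightarrow\qquad y(t_\xi)>\tfrac12. \tag{7}$$

Apply the $\Delta$-system lemma to the sets $F_\xi\cup\{t_\xi\}$, and let $D$ be the root. Only countably many $\xi$ have $t_\xi\in D$. So, passing to an uncountable set of indices, we may assume the following.

- All the $\varepsilon_\xi$ equal one number $\varepsilon$.
- $F_\xi=D\cup\{a_1^\xi,\dots,a_{n-1}^\xi\}$ and $t_\xi=a_n^\xi$, where the $n$-tuples $a^\xi$ are injective and pairwise disjoint.
- For all $\xi,\eta$ we have $|x_\xi-x_\eta|<\varepsilon/2$ on $D$, and $|x_\xi(a_i^\xi)-x_\eta(a_i^\eta)|<\varepsilon/2$ for $i<n$.

Take $\xi$ as in Proposition 4. Apply its conclusion with $I=\{1,\dots,n-1\}$ and
$$W_i=\{s:|x_\xi(s)-x_\xi(a_i^\xi)|<\varepsilon/2\},\qquad C=\{s:|x_\xi(s)|\ge\tfrac12\}.$$
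We obtain $\eta$ such that $|x_\xi-x_\eta|<\varepsilon$ on $F_\eta$ and $t_\eta\notin C$. But (7), for the index $\eta$ and $y=x_\xi$, gives $x_\xi(t_\eta)>1/2$. This contradiction proves Theorem B. ∎

## 5. Proof of Theorem C

Day's norm on $c_0$ is defined by
$$D(y)^2=\sup\sum_i4^{-i}y(n_i)^2,$$
where the supremum runs over all sequences of distinct indices. It is LUR [15]. With pointwise products, put
$$N(x)=D(x^2)^{1/2},\qquad \varphi(x)=N(x)^4=\sum_i4^{-i}(x_i^\downarrow)^4,$$
where $x^\downarrow$ is the nonincreasing rearrangement of $|x|$. The function $N$ is a supremum of weighted $\ell_4$-seminorms, and it is an equivalent norm on $c_0$.

**The norm $N$ is LUR.** Suppose $N(x_k)\le N(x)=1$ and $N(m_k)\to1$, where $m_k=(x_k+x)/2$. Since $D$ is a lattice norm,
$$D\big((x_k^2+x^2)/2\big)\ge D(m_k^2)\to1.$$
As $D$ is LUR, $x_k^2\to x^2$.

The identity $m_k=\frac23\cdot\frac{m_k+x}2+\frac13x_k$ shows that $N((m_k+x)/2)\to1$. The same argument therefore gives $m_k^2\to x^2$. Hence
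$$(x_k-x)^2=2x_k^2+2x^2-4m_k^2\to0$$
uniformly, so $x_k\to x$.

**The space $X=(c_0,N)$ fails property A.** Let $Y$ be $c_0$ with the norm
$$\|y\|^2=\|y\|_\infty^2+\sum_n2^{-n}y(n)^2.$$
The operators $T:X\to Y$ with $\|Td-d\|_\infty\le\frac12\|d\|_\infty$ for all $d$ form a neighbourhood of the identity. Suppose that such a $T$ attains its norm at a point $x$ with $N(x)=1$. Write
$$\Delta_d(s)=\tfrac12\big(\varphi(x+sd)+\varphi(x-sd)\big)-1.$$
If $\|d\|_\infty=|d(n)|=1$, then $|(Td)(n)|\ge1/2$. Convexity and the inequality $\sqrt u\le(1+u)/2$ give
$$\|T\|^2+2^{-n-2}s^2\le\tfrac12\big(\|T(x+sd)\|^2+\|T(x-sd)\|^2\big)\le\|T\|^2\big(1+\tfrac12\Delta_d(s)\big).$$
Thus, with $c_T=1/(2\|T\|^2)$,
$$\Delta_d(s)\ge c_T2^{-n}s^2. \tag{8}$$

If $x(n)=0$, then $\Delta_{e_n}(s)\le s^4$, which contradicts (8) for small $s$. So all coordinates of $x$ are nonzero.

For $\tau>0$, let $r$ be the number of indices $j$ with $|x(j)|\ge\tau$. Let $n$ be the least index with $|x(n)|<\tau$, so that $n\le r+1$. Put
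$$E=\{j:|x(j)|=|x(n)|\},\qquad d=\operatorname{sgn}(x)1_E.$$
The set $E$ is finite, and $|x(n)|$ is isolated among the values of $|x|$. For small $s$, the coordinates in $E$ therefore occupy the same positions in the rearrangements of $x\pm sd$ as in that of $x$. All these positions exceed $r$. Hence
$$\Delta_d(s)\le4^{-r}\big(6\|x\|_\infty^2s^2+s^4\big).$$
Combining this with (8) and letting $s\to0$ gives
$$c_T2^{-r-1}\le6\cdot4^{-r}\|x\|_\infty^2.$$
Since $r\to\infty$ as $\tau\to0$, this is impossible. So $NA(X,Y)$ is not dense. ∎
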